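\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
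\newcommand{\Leb}{\operatorname{Leb}}
\allowdisplaybreaks

\begin{document}

\title[Fairness and sharp rates in small-noise control]{Fairness and Sharp Small-Noise Rates for Controlled Functional Differential Equations with Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider risk-sensitive control of functional differential equations with small additive Gaussian noise. Criens and Nendel showed that the logarithmic values lie asymptotically between the lower and upper values of a deterministic game with Cameron--Martin penalty. We prove that this game always has a value, so that the small-noise limit always exists. The result holds for every continuous centered Gaussian noise, for drifts that are only measurable in the control, and for continuous costs up to a sharp quadratic growth threshold. For uniformly continuous costs, we bound the distance to the limit explicitly at every noise level. In the Lipschitz case the error is of order $\sqrt\eps$. This order is optimal for fractional Brownian motion with any Hurst parameter, and the constant cannot be improved in general. Fairness, convergence, and the rate extend to rough differential equations with state-dependent fractional noise of Hurst parameter $H>1/4$. The proof combines a causal tracking inequality in the Cameron--Martin space with a backward induction based on Talagrand's transport inequality.
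\end{abstract}

\maketitle

\section{Introduction}

When a controlled diffusion with noise intensity $\sqrt\eps$ is evaluated by an exponential criterion with risk parameter $1/\eps$, the noise acts like an opponent as $\eps\downarrow0$. In Markovian models, the optimal logarithmic cost converges to the value of a differential game in which this opponent pays the energy of the disturbance it creates, see \cite{FS,James}.

Criens and Nendel \cite{CN} studied this phenomenon for the path-dependent system
\begin{equation}\label{eq:system}
dY_t=\mu(t,Y,a_t)\,dt+\sqrt\eps\,d\X_t,\qquad Y_0=x_0,
\end{equation}
where $\X$ is a Gaussian process, possibly with memory, and $a$ is an adapted control. Writing $Y=\Sol(a,\sqrt\eps\,\X)$ for the pathwise solution, the quantity of interest is
\begin{equation}\label{eq:value}
V^\eps:=\eps\inf_{a\in\A}\log\E\bigg[\exp\bigg(\frac{\varphi(\Sol(a,\sqrt\eps\,\X))}{\eps}\bigg)\bigg].
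\end{equation}
In the associated game, the minimizer chooses a deterministic control $v$, the maximizer chooses an element $u$ of the Cameron--Martin space $\cH$, and the cost is
\begin{equation}\label{eq:cost}
C(v,u):=\varphi(\Sol(v,u))-\tfrac12\|u\|_\cH^2 .
\end{equation}
Let $I^-$ and $I^+$ be its lower and upper values in non-anticipative strategies. For bounded uniformly continuous $\varphi$, and for non-degenerate noise whose filtration is generated by a continuous, strictly increasing resolution of the identity, \cite[Theorem~2.6]{CN} states that
\[
I^-\le\liminf_{\eps\downarrow0}V^\eps\le\limsup_{\eps\downarrow0}V^\eps\le I^+ .
\]
This identifies the limit if the game is \emph{fair}, i.e., if $I^-=I^+$. In \cite[Section~3]{CN}, fairness is derived from convexity and concavity assumptions, and viscosity methods are outlined for Brownian noise and for certain fractional models with terminal cost. The existence of the limit in general is left open there, and no rate is given.

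We show that the game is always fair and that
\[
\lim_{\eps\downarrow0}V^\eps=I^-=I^+=:I .
\]
Here, $\X$ may be any continuous centered Gaussian process starting at the origin, $\mu$ need only be measurable in the control, and $\varphi$ need only be continuous and satisfy a quadratic growth bound. If $\varphi$ has the modulus of continuity $w_\varphi$, we also prove that
\begin{equation}\label{eq:intro-rate}
|V^\eps-I|\le\E\big[w_\varphi\big(e^L\sqrt\eps\,\|\X\|_\infty\big)\big]\qquad\text{for every }\eps>0,
\end{equation}
where $L$ is the Lipschitz constant of $\mu$ in the state. Examples show that the growth bound, the order $\sqrt\eps$ for Lipschitz costs, and the factor one in front of the expectation are sharp. Finally, the method covers equations in which fractional noise is multiplied by a function of the state.

The proof has two parts. In the first, we divide time into short periods, in the tradition of \cite{EK,Fleming,Friedman}, and show that the minimizer loses little by moving first in each period. To this end, the maximizer's shift is replaced by one that has no more energy, has almost the same effect, and can be computed in advance. The idea of such a delayed contraction comes from \cite[Lemma~4.2]{CN}, where it is built from the spectral multiplicity theorem and requires a continuous resolution of the identity. We use a recursion instead. It is a version of the extremal shift of Krasovskii and Subbotin \cite{KS}, and its energy estimate is the computation behind the $H^\infty$ property of the least-mean-squares filter \cite{HSK}. The recursion applies to every Gaussian noise, apart from a bounded number of periods, during which the minimizer can afford to do nothing useful.

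The second part compares the stochastic problem with the discretized game. The difficulty lies in the upper bound, because the controller observes only the sum of the noise and the shift. In \cite{CN}, the Bou\'e--Dupuis formula \cite{BD,Zhang} is combined with a finite-dimensional estimator of the shift, whose energy enters the error and grows with the dimension. We do not estimate the shift. We apply Talagrand's inequality \cite{FU,Talagrand}, in the dual form of Bobkov and G\"otze \cite{BG}, once in each period. The accumulated error does not depend on the number of periods, which gives \eqref{eq:intro-rate}. As in Ledoux's treatment of Wiener chaos \cite{Ledoux}, the noise only needs to be negligible uniformly over bounded Cameron--Martin shifts. This is why rough differential equations can be included.

We now comment on related work. For deterministic games with time-delay or Volterra dynamics, existence of the value has been obtained from path-dependent Hamilton--Jacobi equations, see \cite{BGK,Gom24,Gom26}. Those results do not concern the stochastic limit, and a general Cameron--Martin space need not come with a state equation of that type. In the Markovian Brownian setting, the rate $\sqrt\eps$ for vanishing viscosity goes back to Fleming \cite{Fleming}. It is optimal for some non-convex Hamiltonians \cite{QSTY} and improves for uniformly convex ones \cite{CD}. For path-dependent Brownian equations without a controller, Criens, Hartmann, and Kupper \cite{CHK} recently proved error bounds in terms of a modulus of continuity. Criens and Fuchs \cite{CF} treat a path-dependent exit problem with a maximizing controller, whose limit is a control problem rather than a game.

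The paper is organized as follows. Section~\ref{sec:setup} describes the model and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:sharp} contains the examples on sharpness and the extension to state-dependent noise, Theorem~\ref{thm:rough}. In Section~\ref{sec:proof}, both theorems are deduced from a result for abstract cost functionals.

\section{The Setup and Main Result}\label{sec:setup}

Fix $d\in\mathbb N$, $x_0\in\R^d$, and a nonempty Polish space $\Lambda$. For $y\in C([0,1];\R^d)$, write $\|y\|_t:=\sup_{s\le t}|y(s)|$ and $\|y\|_\infty:=\|y\|_1$. Let $\Omega:=C_0([0,1];\R^d)$ be the subspace of paths with $y(0)=0$, and let $\X$ be its coordinate process.

\begin{SA}\label{SA}
The map $\mu\colon[0,1]\times C([0,1];\R^d)\times\Lambda\to\R^d$ is Borel, and there are constants $K,L\ge0$ such that, for all $t,y,y',\lambda$,
\[
|\mu(t,y,\lambda)-\mu(t,y',\lambda)|\le L\|y-y'\|_t\qquad\text{and}\qquad|\mu(t,0,\lambda)|\le K .
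\]
\end{SA}

Up to the choice of constants, these are conditions (A1) and (A2) of \cite{CN}. Their condition (A3), on continuity in $\lambda$, is not imposed.

Let $\P$ be an arbitrary centered Gaussian measure on $\Omega$, with Cameron--Martin space $\cH$ and Wiener integral $\cI\colon\cH\to L^2(\P)$. We refer to \cite{Bogachev} for the following facts. The space $\cH$ is separable and compactly embedded in $\Omega$. Every $\ell\in\Omega^*$ is represented on $\cH$ by a vector $h_\ell$ with $\cI(h_\ell)=\ell(\X)$, and these vectors are dense in $\cH$. Moreover, $\|\X\|_\infty$ has moments of all orders. We set $B_R:=\{u\in\cH:\|u\|_\cH\le R\}$ and
\[
\varsigma:=\sup_{u\in B_1}\|u\|_\infty=\max_{t\in[0,1],\,|e|=1}\E\big[\langle e,\X_t\rangle^2\big]^{1/2}.
\]

Let $\cF_t:=\sigma(\X_s,s\le t)\vee\cN$, where $\cN$ consists of the $\P$-null sets. Let $\pi_t$ be the orthogonal projection onto the closed span of the vectors in $\cH$ that represent the evaluations of the coordinates at times $s\le t$. Then $\pi_0=0$ and $\pi_1=\mathrm{id}$, and $\pi_tu=\pi_tu'$ holds if and only if $u=u'$ on $[0,t]$. Furthermore,
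\begin{equation}\label{eq:filtration}
\cF_t=\sigma\big(\cI(\pi_th):h\in\cH\big)\vee\cN .
\end{equation}

\begin{remark}
The identity \eqref{eq:filtration} determines the orthogonal projection $\pi_t$, since it implies $\E[\cI(h)\mid\cF_t]=\cI(\pi_th)$. Hence, under \cite[Standing Assumption~2.3]{CN}, the projections used there coincide with ours. We require neither continuity nor strict monotonicity of $t\mapsto\pi_t$, and $\P$ may be degenerate. For instance, $\X_t=t\xi$ with a Gaussian vector $\xi$ is allowed. So are noiseless coordinates, which can be used to record running costs.
\end{remark}

Let $\cC$ be the Polish space of Borel functions $v\colon[0,1]\to\Lambda$ modulo equality a.e., with the topology of convergence in measure. For $v\in\cC$ and $w\in\Omega$, consider
\begin{equation}\label{eq:solution}
y(t)=x_0+\int_0^t\mu(s,y,v(s))\,ds+w(t),\qquad t\in[0,1].
\end{equation}

\begin{lemma}\label{lem:solution}
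Equation \eqref{eq:solution} has a unique continuous solution $\Sol(v,w)$. The map $\Sol$ is Borel, and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|\Sol(v,w)\|_\infty\le e^L(|x_0|+K+\|w\|_\infty)$,
\item $\|\Sol(v,w)-\Sol(v,w')\|_\infty\le e^L\|w-w'\|_\infty$,
\item $\|\Sol(v,w)-\Sol(v',w)\|_\infty\le2e^L\big(K+L\|\Sol(v,w)\|_\infty\big)\Leb(v\ne v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Picard iteration gives existence, and Gronwall's lemma gives uniqueness and (a)--(c). The map $(y,v)\mapsto\int_0^1f(s,y,v(s))\,ds$ is continuous for bounded continuous $f$. By a monotone class argument, it is Borel for bounded Borel $f$. After truncating $\mu$, this shows that the Picard iterates are Borel in $(v,w)$, and hence so is their limit.
\end{proof}

Let $\A$ be the set of $\Lambda$-valued $(\cF_t)$-progressively measurable processes, and define $V^\eps$ and $C$ by \eqref{eq:value} and \eqref{eq:cost}. The strategies are those of \cite{CN}. The set $\mathscr A$ consists of the Borel maps $\alpha\colon\cC\to\cH$ such that, for each $t$, the equality $v=v'$ a.e.\ on $[0,t]$ implies $\pi_t\alpha[v]=\pi_t\alpha[v']$. The set $\mathscr B$ consists of the Borel maps $\beta\colon\cH\to\cC$ such that, for each $t$, the equality $\pi_tu=\pi_tu'$ implies $\beta[u]=\beta[u']$ a.e.\ on $[0,t]$. The two values are
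\begin{equation}\label{eq:values}
I^-:=\sup_{\alpha\in\mathscr A}\inf_{v\in\cC}C(v,\alpha[v]),\qquad
I^+:=\inf_{\beta\in\mathscr B}\sup_{u\in\cH}C(\beta[u],u).
\end{equation}

We can now state the main result, which is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $\varphi\colon C([0,1];\R^d)\to\R$ be continuous. Assume that there are $c,\theta\ge0$ with $2\theta e^{2L}\varsigma^2<1$ and
\begin{equation}\label{eq:growth}
-c\,(1+\|y\|_\infty^2)\le\varphi(y)\le c+\theta\|y\|_\infty^2\qquad\text{for all }y .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The game is fair, its value $I:=I^-=I^+$ is finite, and $\lim_{\eps\downarrow0}V^\eps=I$.
\item If $\varphi$ is uniformly continuous and $w_\varphi(r):=\sup\{|\varphi(y)-\varphi(y')|:\|y-y'\|_\infty\le r\}$, then
\begin{equation}\label{eq:rate}
|V^\eps-I|\le\E\big[w_\varphi\big(e^L\sqrt\eps\,\|\X\|_\infty\big)\big]\qquad\text{for all }\eps>0 .
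\end{equation}
In particular, $|V^\eps-I|\le\operatorname{Lip}(\varphi)\,e^L\,\E[\|\X\|_\infty]\sqrt\eps$ for Lipschitz continuous $\varphi$.
\end{enumerate}
\end{theorem}

A uniformly continuous function on a normed space grows at most linearly. Thus, \eqref{eq:growth} holds automatically in the setting of (ii).

\section{Sharpness and State-Dependent Noise}\label{sec:sharp}

We begin with three examples that show the limits of Theorem~\ref{thm:main}. In all of them, $x_0=0$ and $L=0$. The coordinates of a planar path $y$ are denoted by $y^{(1)}$ and $y^{(2)}$.

\begin{example}[The growth threshold]
Let $\varsigma>0$, $\mu=0$, and $\varphi(y)=\|y\|_\infty^2/(2\varsigma^2)$, so that $2\theta e^{2L}\varsigma^2=1$. Then $I^-=I^+=0$ by the definition of $\varsigma$. However, $V^\eps=\infty$ for every $\eps>0$, because some $\langle e,\X_t\rangle$ with $|e|=1$ has variance $\varsigma^2$.
\end{example}

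\begin{example}[The constant]
Let $d=2$ and $\X=(W,0)$ with a standard Brownian motion $W$. For $\kappa>0$, take
\[
\Lambda=[-1,1],\qquad\mu(t,y,\lambda)=\big(\lambda,\tfrac\kappa2\lambda^2\big),\qquad\varphi(y)=\|y^{(1)}\|_\infty+\kappa^{-1}y^{(2)}(1).
\]
For $u=(\int_0^\cdot f\,ds,0)\in\cH$, let $\beta[u]:=-((f\wedge1)\vee(-1))$. Then $\beta\in\mathscr B$ and
\[
C(\beta[u],u)\le\int_0^1\Big((|f|-1)^++\tfrac12(f^2\wedge1)-\tfrac12f^2\Big)\,ds\le0,
\]
so that $I\le0$. Given $a\in\A$, let $\mathbb Q$ be the Girsanov measure under which $\widetilde W:=W+\eps^{-1/2}\int_0^\cdot a_s\,ds$ is a Brownian motion. By Jensen's inequality,
\[
\E\big[e^{\varphi(\Sol(a,\sqrt\eps\X))/\eps}\big]
=\E^{\mathbb Q}\bigg[\exp\bigg(\frac{\|\widetilde W\|_\infty+\int_0^1a_s\,d\widetilde W_s}{\sqrt\eps}\bigg)\bigg]
\ge\exp\bigg(\frac{\E[\|W\|_\infty]}{\sqrt\eps}\bigg).
\]
Hence, $V^\eps-I\ge\sqrt\eps\,\E[\|\X\|_\infty]$. The right-hand side of \eqref{eq:rate} is at most $(1+\kappa^{-1})\sqrt\eps\,\E[\|\X\|_\infty]$. As $\kappa$ is arbitrary, there is no $\eps>0$ for which \eqref{eq:rate} holds in general with a factor smaller than one.
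\end{example}

\begin{example}[The order, for every Hurst parameter]\label{ex:fbm}
Let $H\in(0,1)$ and $\X=(B,B')$, where $B$ and $B'$ are independent standard fractional Brownian motions with Hurst parameter $H$. We use the representation $B_t=\int_0^tK_H(t,s)\,dW_s$, where the Brownian motion $W$ generates the same filtration as $B$ and, for $0<s<t$,
\[
K_H(t,s)=c_H\bigg[\Big(\frac ts\Big)^{H-\frac12}(t-s)^{H-\frac12}-\big(H-\tfrac12\big)s^{\frac12-H}\int_s^tr^{H-\frac32}(r-s)^{H-\frac12}\,dr\bigg].
\]
The elements of $\cH$ are the pairs $(K_Hf,K_Hf')$ with $f,f'\in L^2([0,1])$. Their squared norm is $\|f\|_{L^2}^2+\|f'\|_{L^2}^2$, and $\pi_t$ multiplies $f$ and $f'$ by $\1_{[0,t]}$, see \cite{DU}. Set
\[
k(s):=\int_s^1K_H(t,s)\,dt,\qquad g:=k^2\1_{[1/2,1)},\qquad b:=\Big(\int_0^1g\,ds\Big)^{1/2}.
\]
The formula for $K_H$ shows that $k(s)$ is of exact order $(1-s)^{H+1/2}$ as $s\uparrow1$. Thus, $b>0$ and $g(s)/(1-s)$ is bounded. Take $\Lambda=[-1,1]$ and
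\[
\mu(t,y,\lambda)=\Big(\frac{g(t)}{1-t}\lambda,\ \frac{g(t)}2\lambda^2\Big),\qquad
\varphi_0(y)=y^{(2)}(1)-\Big|\int_0^1y^{(1)}(t)\,dt\Big|,\qquad\varphi=\big(\varphi_0\wedge(1+b^2)\big)\vee0,
\]
with $\mu=0$ at $t=1$. The cost $\varphi$ is bounded and Lipschitz, and all assumptions of \cite{CN} hold.

Suppose that the maximizer answers $v$ with $f=-kv\1_{[1/2,1)}$ and $f'=K_H(1,\cdot)$. Then $\int_0^1y^{(1)}dt=0$ and $\varphi(y)=1+\frac12\int_0^1gv^2ds$, while the penalty equals $\frac12+\frac12\int_0^1gv^2ds$. Hence, $I\ge\frac12$.

To bound $V^\eps$ from above, fix $\eta>0$ and put $\psi(x):=\eta-\sqrt{x^2+\eta^2}$, so that $-|x|\le\psi(x)\le\eta-|x|$. For $t\in[\frac12,1]$, let $\Psi(t,x):=\E[\psi(x+\sqrt\eps\int_t^1k\,dW)]$. Since $|\partial_x\Psi|\le1$ and $\partial_x^2\Psi$ is bounded, the equation
\[
Z_t=\int_0^tg(s)a_s\,ds+\sqrt\eps\int_0^tk(s)\,dW_s,\qquad a_t=-\partial_x\Psi(t,Z_t)\1_{[1/2,1]}(t),
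\]
has a strong solution and defines a control $a\in\A$. The state $Y=\Sol(a,\sqrt\eps\,\X)$ satisfies $\int_0^1Y^{(1)}_tdt=Z_1$. By It\^o's formula,
\[
\varphi_0(Y)\le\sqrt\eps B'_1+\psi(Z_1)+\frac12\int_0^1ga^2\,ds
=\sqrt\eps B_1'+\Psi(\tfrac12,Z_{1/2})-\sqrt\eps\int_0^1ka\,dW-\frac12\int_0^1k^2a^2\,ds .
\]
After division by $\eps$, the last two terms form the logarithm of a stochastic exponential that has mean one and is independent of $B'$. Moreover, $\Psi(\frac12,\cdot)\le\eta-b\sqrt{2\eps/\pi}$. Using $e^{\varphi/\eps}\le e^{\varphi_0/\eps}+1$ and letting $\eta\downarrow0$, we get $V^\eps\le(\frac12-b\sqrt{2\eps/\pi})^++\eps\log2$. Consequently,
\[
\liminf_{\eps\downarrow0}\frac{I-V^\eps}{\sqrt\eps}\ge b\sqrt{2/\pi}>0 .
\]
\end{example}

Next, we turn to the equation
\begin{equation}\label{eq:rde}
dY_t=\mu(t,Y,a_t)\,dt+\sqrt\eps\,\sigma(Y_t)\,d\mathbf X_t,\qquad Y_0=x_0,
\end{equation}
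where $\mathbf X$ is the canonical rough path lift of a fractional Brownian motion. For $H=\frac12$, this is a Stratonovich equation. Its pathwise meaning is specified in Section~\ref{sec:rough}. We define $V^\eps$ as in \eqref{eq:value} with the solution of \eqref{eq:rde}. We define $C$ and $I^\pm$ as before, with $\Sol(v,u)$ replaced by the solution of the Young equation $dy=\mu(t,y,v(t))\,dt+\sigma(y(t))\,du$, $y(0)=x_0$.

\begin{theorem}\label{thm:rough}
Let $\X$ be a $d$-dimensional fractional Brownian motion with independent components and Hurst parameter $H\in(\frac14,1)$. Suppose that $\mu$ is bounded, that $\sigma\colon\R^d\to\R^{d\times d}$ is smooth and bounded together with its derivatives, and that $\varphi$ is bounded and continuous. Then $I^-=I^+=:I$ and $\lim_{\eps\downarrow0}V^\eps=I$. If $\varphi$ is also Lipschitz continuous, then $|V^\eps-I|=O(\sqrt\eps)$.
\end{theorem}

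Taking $\sigma=\mathrm{id}$ in Example~\ref{ex:fbm} shows that this order is optimal as well.

\begin{remark}
Fairness can fail if the noise coefficient depends on the control. Consider $dY=a\,dW$ with $\Lambda=\{-1,1\}$ and $\varphi(y)=y(1)$, for which $C(v,u)=\int_0^1(v\dot u-\frac12\dot u^2)\,ds$. The strategy $\alpha[v]=\int_0^\cdot v\,ds$ gives $I^-\ge\frac12$, while $\beta[u]=-\operatorname{sign}(\dot u)$, with $\operatorname{sign}(0):=1$, gives $I^+\le0$. Among the conditions (G1)--(G3) below, only (G2) is violated.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rough}}\label{sec:proof}

Both theorems follow from the next result, in which $\P$ is again an arbitrary centered Gaussian measure on $\Omega$.

\begin{theorem}\label{thm:abstract}
Let $\Phi\colon\cC\times\cH\to\R$ be Borel with $m:=\inf_{v\in\cC}\Phi(v,0)>-\infty$. Define $I^\pm$ by \eqref{eq:values} with $C(v,u):=\Phi(v,u)-\frac12\|u\|_\cH^2$. Assume that, for some $R>0$:
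\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $C(v,u)<m$ for all $v\in\cC$ and $u\notin B_R$;
\item $\sup_{v}|\Phi(v,u^j)-\Phi(v,u)|\to0$ whenever $u^j\to u$ weakly in $B_R$;
\item $\sup\{|\Phi(v,u)-\Phi(v',u)|:u\in B_R,\ \Leb(v\ne v')\le\zeta\}\to0$ as $\zeta\downarrow0$.
\end{enumerate}
Then $I^-=I^+=:I\in\R$. Further, let $\eps>0$, let $F\colon\cC\times\Omega\to\R$ be Borel, and let $\rho\colon\Omega\to[0,\infty)$ be Borel and integrable. Assume that, for all $v\in\cC$ and $\omega\in\Omega$:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $|F(v,\omega+u/\sqrt\eps)-\Phi(v,u)|\le\rho(\omega)$ for $u\in B_R$;
\item $F(v,\omega+u/\sqrt\eps)-\frac12\|u\|_\cH^2\le m+\rho(\omega)$ for $u\in\cH\setminus B_R$.
\end{enumerate}
Then
\begin{equation}\label{eq:abstract}
\Big|\,\eps\inf_{a\in\A}\log\E\big[e^{F(a,\X)/\eps}\big]-I\,\Big|\le\E[\rho].
\end{equation}
\end{theorem}

The proof occupies Sections~\ref{sec:tools}--\ref{sec:upper}. In these sections, $\|\cdot\|$ denotes the norm of $\cH$ or an operator norm on $\cH$.

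\subsection{Hilbert space and Gaussian tools}\label{sec:tools}

Consider a partition $0=t_0<\dots<t_n=1$. Let $\Pi_k:=\pi_{t_k}-\pi_{t_{k-1}}$ and $\cH^k:=\Pi_k\cH$, and let $\cC^k$ be the space of controls on $(t_{k-1},t_k]$. Then
\[
\cH=\cH^1\oplus\dots\oplus\cH^n\qquad\text{and}\qquad\cC=\cC^1\times\dots\times\cC^n .
\]
We write $u_k$ and $v_k$ for the components of $u$ and $v$, and $u_{\le k}$, $u_{<k}$ for the first $k$ and the first $k-1$ of them. The same notation applies to other tuples. Some of the spaces $\cH^k$ may be trivial.

The first lemma is the tracking inequality.

\begin{lemma}\label{lem:track}
Let $P$ be an orthogonal projection on $\cH$ of finite rank $N$, and let $\kappa>0$. Call $k$ \emph{heavy} if $\kappa\|P\Pi_k\|^2>1$, and \emph{light} otherwise. Then at most $\kappa N$ indices are heavy. Moreover, there is a linear map $\cH\ni u\mapsto z\in\cH$ such that $z_k$ depends only on $u_{<k}$ for light $k$, $z_k=u_k$ for heavy $k$, and
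\begin{equation}\label{eq:track}
\|z\|^2+\kappa\|P(u-z)\|^2\le\|u\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\sum_k\|P\Pi_k\|^2\le\sum_k\operatorname{tr}(P\Pi_kP)=N$. Starting from $e_0:=0$, define recursively
\[
z_k:=\begin{cases}\kappa\,\Pi_ke_{k-1},&k\text{ light},\\ u_k,&k\text{ heavy},\end{cases}
\qquad e_k:=e_{k-1}+P(u_k-z_k).
\]
If $k$ is light, then $e_{k-1}\in P\cH$ and $u_k-z_k\in\cH^k$ imply
\begin{align*}
\kappa\|e_k\|^2-\kappa\|e_{k-1}\|^2&=2\langle z_k,u_k-z_k\rangle+\kappa\|P(u_k-z_k)\|^2\\
&\le2\langle z_k,u_k-z_k\rangle+\|u_k-z_k\|^2=\|u_k\|^2-\|z_k\|^2 .
\end{align*}
If $k$ is heavy, both ends of this chain vanish. Summing over $k$ gives \eqref{eq:track}, since $e_n=P(u-z)$.
\end{proof}

The noise splits in the same way as $\cH$.

\begin{lemma}\label{lem:blocks}
There are independent $\Omega$-valued random variables $\xi_1,\dots,\xi_n$ with $\X=\xi_1+\dots+\xi_n$ a.s.\ and $\cF_{t_k}=\sigma(\xi_{\le k})\vee\cN$. The law $\gamma_k$ of $\xi_k$ is centered Gaussian with Cameron--Martin space $(\cH^k,\|\cdot\|)$.
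\end{lemma}

\begin{proof}
The $\sigma$-fields $\mathcal G_k:=\sigma(\cI(h):h\in\cH^k)$ are independent. Let $\xi_k:=\E[\X\mid\mathcal G_k]$, as a Bochner conditional expectation. For $\ell\in\Omega^*$, we have $\ell(\xi_k)=\cI(\Pi_kh_\ell)$ a.s. This gives the decomposition of $\X$ and shows that $\xi_k$ is centered Gaussian with $\E[\ell(\xi_k)^2]=\|\Pi_kh_\ell\|^2$, which identifies its Cameron--Martin space. The vectors $\Pi_kh_\ell$ are dense in $\cH^k$, so $\sigma(\xi_k)\vee\cN=\mathcal G_k\vee\cN$. The statement on $\cF_{t_k}$ now follows from \eqref{eq:filtration}.
\end{proof}

We use Talagrand's inequality in the following form, see \cite{FU,Riedel,Talagrand}. Let $\gamma$ be a centered Gaussian measure on a separable Banach space, and let $\|\cdot\|_\gamma$ be its Cameron--Martin norm, extended by $+\infty$ outside the Cameron--Martin space. Then, for every probability measure $\nu\ll\gamma$,
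\begin{equation}\label{eq:talagrand}
\inf\big\{\E[\|Y-Y'\|_\gamma^2]:Y\sim\nu,\ Y'\sim\gamma\big\}\le2\operatorname{Ent}(\nu\mid\gamma),\qquad\operatorname{Ent}(\nu\mid\gamma):=\int\log\frac{d\nu}{d\gamma}\,d\nu .
\end{equation}

\begin{lemma}\label{lem:onestep}
Let $f,g\colon\Omega\to[-\infty,\infty]$ be Borel, and let $g$ be $\gamma_k$-integrable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f(\cdot+h)-\frac12\|h\|^2\ge g$ for some $h\in\cH^k$, then $\log\int e^f\,d\gamma_k\ge\int g\,d\gamma_k$.
\item If $f(\cdot+h)-\frac12\|h\|^2\le g$ for all $h\in\cH^k$, then $\log\int e^f\,d\gamma_k\le\int g\,d\gamma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\hat h$ be the Wiener integral of $h$ under $\gamma_k$, which is centered. The Cameron--Martin formula gives
\[
\int e^f\,d\gamma_k=\int\exp\big(f(\cdot+h)-\hat h-\tfrac12\|h\|^2\big)\,d\gamma_k\ge\int e^{g-\hat h}\,d\gamma_k,
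\]
and the claim follows from Jensen's inequality.

(ii) By monotone convergence, we may assume that $f$ is bounded above. We may also assume that $Z:=\int e^fd\gamma_k>0$. For $d\nu:=Z^{-1}e^fd\gamma_k$, the function $f$ is $\nu$-integrable and $\log Z=\int f\,d\nu-\operatorname{Ent}(\nu\mid\gamma_k)$. Given $\eta>0$, use \eqref{eq:talagrand} to find $Y\sim\nu$ and $Y'\sim\gamma_k$ with $Y-Y'\in\cH^k$ a.s.\ and $\frac12\E[\|Y-Y'\|^2]\le\operatorname{Ent}(\nu\mid\gamma_k)+\eta$. Then
\[
\log Z\le\E\big[f(Y)-\tfrac12\|Y-Y'\|^2\big]+\eta\le\E[g(Y')]+\eta .\qedhere
\]
\end{proof}

\subsection{Fairness of the game}\label{sec:fair}

Given a partition, we call a Borel map $\alpha\colon\cC\to\cH$ \emph{delayed} if its $k$-th component $\alpha_k[v]$ depends only on $v_{<k}$, for every $k$. Likewise, a Borel map $\beta\colon\cH\to\cC$ is delayed if $\beta_k[u]$ depends only on $u_{<k}$. Delayed maps belong to $\mathscr A$ and $\mathscr B$, respectively.

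\begin{proposition}\label{prop:saddle}
Assume \textup{(G1)--(G3)} and let $\delta>0$. There exist a partition, a number $J\in[m,\infty)$, and delayed strategies $\alpha^*$ and $\beta^*$ with finite ranges such that
\begin{equation}\label{eq:saddle}
C(v,\alpha^*[v])\ge J\quad\text{for all }v\in\cC,\qquad C(\beta^*[u],u)\le J+3\delta\quad\text{for all }u\in\cH .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Discretization.} There are a finite-rank orthogonal projection $P$ and $\eta>0$ such that
\begin{equation}\label{eq:Peta}
u,u'\in B_R,\quad\|P(u-u')\|\le2\eta\quad\Longrightarrow\quad\sup_v|\Phi(v,u)-\Phi(v,u')|\le\delta .
\end{equation}
Otherwise, taking projections that increase to the identity and $\eta\downarrow0$, we would find two sequences in $B_R$ that violate the conclusion and, along a subsequence, have the same weak limit. This contradicts (G2).

Let $N$ be the rank of $P$ and set $\kappa:=R^2/\eta^2$. Choose $\zeta>0$ such that the supremum in (G3) is at most $\delta$, and fix a partition with mesh at most $\zeta/(\kappa N+1)$. By Lemma~\ref{lem:track}, the periods with heavy index have total length at most $\zeta$.

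For each $k$, there is a Borel map $r_k\colon\cH^k\to\cH^k$ with finite range $D_k$ such that
\begin{equation}\label{eq:round}
\|r_k(z)\|\le\|z\|\quad\text{for all }z,\qquad\|P(z-r_k(z))\|\le\eta/n\quad\text{if }\|z\|\le R .
\end{equation}
Indeed, set $r_k(z):=0$ if $\|z\|>R$. Otherwise, project $z$ onto the finite-dimensional space $\Pi_kP\cH$, which does not change $Pz$, and round its coordinates in an orthonormal basis towards zero on a sufficiently fine grid. Note that $0\in D_k$.

Consider the game in which $u_1\in D_1$, $v_1\in\cC^1,\dots,u_n\in D_n$, $v_n\in\cC^n$ are chosen in this order. Set $G_n:=C$ and
\[
G_{k-1}(u_{<k},v_{<k}):=\max_{u_k\in D_k}\inf_{v_k\in\cC^k}G_k(u_{\le k},v_{\le k}),\qquad J:=G_0 .
\]
The maximizer may always play $0$, so $J\ge m$. The minimizer may play a fixed control against the finitely many moves of the maximizer, so $J<\infty$.

\emph{Step 2: The maximizer.} It suffices to select a maximizing $u_k$ at each stage, but this has to be done in a Borel way. For fixed $u_{\le k}$, put
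\[
Z(u_{\le k}):=\big\{v_{<k}:G_k(u_{\le k},v_{\le k})\ge J\text{ for all }v_k\in\cC^k\big\}.
\]
Then $\{G_{k-1}(u_{<k},\cdot)\ge J\}=\bigcup_{u_k\in D_k}Z(u_{\le k})$. Since $G_n$ is Borel, backward induction shows that all these sets are coanalytic.

Suppose that Borel maps $\alpha_1^*,\dots,\alpha^*_{k-1}$, with $\alpha_j^*$ depending only on $v_{<j}$ and taking values in $D_j$, have been found such that $G_{k-1}(\alpha^*_{<k}[v],v_{<k})\ge J$ for all $v$. For $k=1$, this is the definition of $J$. The sets
\[
\big\{v_{<k}:v_{<k}\in Z(\alpha^*_{<k}[v],u_k)\big\},\qquad u_k\in D_k,
\]
are coanalytic and cover $\cC^1\times\dots\times\cC^{k-1}$. By Novikov's separation theorem \cite[Theorem~28.5]{Kechris}, countably many coanalytic sets that cover a Polish space have Borel subsets that still cover it. We make these subsets disjoint and let $\alpha_k^*$ equal $u_k$ on the one indexed by $u_k$. Then $G_k(\alpha^*_{\le k}[v],v_{\le k})\ge J$ for all $v$. For $k=n$, this is the first inequality in \eqref{eq:saddle}.

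\emph{Step 3: The minimizer.} If $G_{k-1}(u_{<k},v_{<k})<J+\delta$, then every $u_k\in D_k$ admits a reply $v_k$ with $G_k(u_{\le k},v_{\le k})<J+\delta$. Choosing such replies successively, we obtain a map $\tau\colon D_1\times\dots\times D_n\to\cC$ whose $k$-th component depends only on the first $k$ arguments and which satisfies
\[
C(\tau[\hat u],\hat u)<J+\delta\qquad\text{for all }\hat u\in D_1\times\dots\times D_n .
\]
Given $u\in\cH$, take $z$ from Lemma~\ref{lem:track} and set $\hat u_k:=r_k(z_k)$. Fix $\lambda_0\in\Lambda$ and define
\[
\beta_k^*[u]:=\begin{cases}\tau_k[\hat u],&k\text{ light},\\ \lambda_0,&k\text{ heavy}.\end{cases}
\]
For light $k$, the tuple $\hat u_{\le k}$ depends only on $u_{<k}$. Hence, $\beta^*$ is Borel, delayed, and has finite range.

Let $u\in B_R$. By \eqref{eq:track} and \eqref{eq:round}, we have $\|\hat u\|\le\|z\|\le\|u\|$ and $\|P(u-\hat u)\|\le R/\sqrt\kappa+\eta=2\eta$. Moreover, $\beta^*[u]$ and $\tau[\hat u]$ differ on a set of measure at most $\zeta$. The choice of $\zeta$ and \eqref{eq:Peta} therefore yield
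\[
C(\beta^*[u],u)\le\Phi(\tau[\hat u],u)+\delta-\tfrac12\|u\|^2\le C(\tau[\hat u],\hat u)+2\delta\le J+3\delta .
\]
For $u\notin B_R$, condition (G1) gives $C(\beta^*[u],u)<m\le J$.
\end{proof}

We now deduce that the game is fair. By \eqref{eq:saddle}, $I^-\ge J$ and $I^+\le J+3\delta$. For the converse bounds, we use the standard fact that a delayed strategy and a non-anticipative one determine a play, cf.\ \cite{CQ}.

Let $\alpha\in\mathscr A$. The component $\alpha_k[v]$ depends only on $v_{\le k}$, and $\beta^*_k[u]$ depends only on $u_{<k}$. Solving for $v_1,u_1,v_2,u_2,\dots$ in turn, we find a pair with $v=\beta^*[u]$ and $u=\alpha[v]$. Then $C(v,\alpha[v])=C(\beta^*[u],u)\le J+3\delta$, so $I^-\le J+3\delta$. Similarly, for $\beta\in\mathscr B$, solving for $u_1,v_1,u_2,v_2,\dots$ gives a pair with $u=\alpha^*[v]$ and $v=\beta[u]$, so $I^+\ge J$.

Both values thus lie in $[J,J+3\delta]$. As $\delta$ was arbitrary, they are equal, and their common value satisfies
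\begin{equation}\label{eq:JI}
J\le I\le J+3\delta .
\end{equation}

\subsection{Proof of the lower bound in \eqref{eq:abstract}}\label{sec:lower}

Fix $\delta>0$, take the objects from Proposition~\ref{prop:saddle}, and apply Lemma~\ref{lem:blocks} to the partition. For $x\in\Omega^n$, write $\Sigma x:=x_1+\dots+x_n$, and define
\[
\rho_n(x):=\rho(\Sigma x),\qquad\rho_{k-1}(x_{<k}):=\int\rho_k(x_{\le k})\,\gamma_k(dx_k)\in[0,\infty].
\]
Then $\rho_0=\E[\rho]$.

Let $a\in\A$. Its restriction to $(t_{k-1},t_k]$ is an $\cF_{t_k}$-measurable random element of the Polish space $\cC^k$. By Lemma~\ref{lem:blocks}, it is a.s.\ equal to $b_k(\xi_{\le k})$ for a Borel map $b_k\colon\Omega^k\to\cC^k$. With $b(y):=(b_k(y_{\le k}))_{k\le n}$, set
\[
U_n(y):=F(b(y),\Sigma y),\qquad U_{k-1}(y_{<k}):=\eps\log\int e^{U_k(y_{\le k})/\eps}\,\gamma_k(dy_k).
\]
These are Borel functions with values in $(-\infty,\infty]$, and $U_0=\eps\log\E[e^{F(a,\X)/\eps}]$ by Tonelli's theorem.

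For $x\in\Omega^n$, define recursively
\[
u_k:=\alpha^*_k[v_{<k}],\qquad y_k:=x_k+u_k/\sqrt\eps,\qquad v_k:=b_k(y_{\le k}).
\]
Thus, $u_k$ depends only on $x_{<k}$, and $y_k$ depends only on $x_{\le k}$. We claim that, for all $x$ and $k=n,\dots,0$,
\begin{equation}\label{eq:lower-ind}
U_k(y_{\le k})-\frac12\sum_{j\le k}\|u_j\|^2\ge J-\rho_k(x_{\le k}).
\end{equation}
Since $C(v,u)=C(v,\alpha^*[v])\ge J\ge m$, condition (G1) shows that $u\in B_R$. Hence, the case $k=n$ follows from (E1).

Assume \eqref{eq:lower-ind} for some $k\ge1$ and fix $x_{<k}$, which fixes $u_{\le k}$ and $y_{<k}$. If $\rho_{k-1}(x_{<k})=\infty$, there is nothing to prove. Otherwise, apply Lemma~\ref{lem:onestep}~(i) with
\[
h=\frac{u_k}{\sqrt\eps},\qquad f=\frac{U_k(y_{<k},\cdot)}\eps,\qquad g=\frac1\eps\Big(J+\frac12\sum_{j<k}\|u_j\|^2-\rho_k(x_{<k},\cdot)\Big).
\]
This gives \eqref{eq:lower-ind} for $k-1$. For $k=0$, together with \eqref{eq:JI}, we obtain $U_0\ge I-3\delta-\E[\rho]$. As $a$ and $\delta$ were arbitrary, the lower bound follows.

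\subsection{Proof of the upper bound in \eqref{eq:abstract}}\label{sec:upper}

We keep the notation of the previous section. Let $A_k\subset\cC^k$ be the finite range of $\beta_k^*$. For $v\in A_1\times\dots\times A_n$ and $y\in\Omega^n$, define
\[
W_n(v,y):=F(v,\Sigma y),\qquad W_{k-1}(v_{<k},y_{<k}):=\min_{v_k\in A_k}\eps\log\int e^{W_k(v_{\le k},y_{\le k})/\eps}\,\gamma_k(dy_k).
\]
These functions are Borel, and the first minimizer in a fixed ordering of $A_k$ is a Borel function of $(v_{<k},y_{<k})$. Evaluating these minimizers successively along $y=(\xi_1,\dots,\xi_n)$, we obtain a control $\hat a$ whose restriction to $(t_{k-1},t_k]$ is an $\cF_{t_{k-1}}$-measurable choice from the finite set $A_k$. After fixing Borel representatives of the elements of $A_k$, we have $\hat a\in\A$. Tonelli's theorem gives
\begin{equation}\label{eq:W0}
\eps\log\E\big[e^{F(\hat a,\X)/\eps}\big]=W_0 .
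\end{equation}

We claim that, for all $u\in\cH$, $x\in\Omega^n$, and $k=n,\dots,0$,
\begin{equation}\label{eq:upper-ind}
W_k\big(\beta^*_{\le k}[u],\,x_{\le k}+u_{\le k}/\sqrt\eps\big)-\frac12\sum_{j\le k}\|u_j\|^2\le J+3\delta+\rho_k(x_{\le k}).
\end{equation}
For $k=n$, this follows from (E1) and \eqref{eq:saddle} if $u\in B_R$, and from (E2) and $m\le J$ otherwise.

Assume \eqref{eq:upper-ind} for some $k\ge1$, and fix $u_{<k}$ and $x_{<k}$ with $\rho_{k-1}(x_{<k})<\infty$. As $\beta^*$ is delayed, $v_{\le k}:=\beta^*_{\le k}[u]$ does not depend on $u_k$. Consider
\[
f:=\frac1\eps W_k\big(v_{\le k},\,x_{<k}+u_{<k}/\sqrt\eps,\,\cdot\,\big),\qquad
g:=\frac1\eps\Big(J+3\delta+\frac12\sum_{j<k}\|u_j\|^2+\rho_k(x_{<k},\cdot)\Big).
\]
Taking $u_k=\sqrt\eps\,h$ in \eqref{eq:upper-ind} shows that $f(\cdot+h)-\frac12\|h\|^2\le g$ for every $h\in\cH^k$. Since $v_k\in A_k$, Lemma~\ref{lem:onestep}~(ii) yields
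\[
W_{k-1}\big(v_{<k},\,x_{<k}+u_{<k}/\sqrt\eps\big)\le\eps\log\int e^f\,d\gamma_k\le J+3\delta+\frac12\sum_{j<k}\|u_j\|^2+\rho_{k-1}(x_{<k}),
\]
which is \eqref{eq:upper-ind} for $k-1$. For $k=0$, we get $W_0\le I+3\delta+\E[\rho]$ from \eqref{eq:JI}. In view of \eqref{eq:W0}, letting $\delta\downarrow0$ completes the proof of Theorem~\ref{thm:abstract}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We apply Theorem~\ref{thm:abstract} with
\[
\Phi(v,u):=\varphi(\Sol(v,u))\qquad\text{and}\qquad F(v,\omega):=\varphi(\Sol(v,\sqrt\eps\,\omega)).
\]
By Lemma~\ref{lem:solution}~(a) and \eqref{eq:growth}, $m$ is finite and
\[
\varphi(\Sol(v,w+u))\le c+\theta e^{2L}\big(|x_0|+K+\|w\|_\infty+\varsigma\|u\|_\cH\big)^2 .
\]
Since $2\theta e^{2L}\varsigma^2<1$, there are $c_1,c_2>0$ such that, for all $v\in\cC$, $w\in\Omega$, and $u\in\cH$,
\begin{equation}\label{eq:coercive}
\varphi(\Sol(v,w+u))-\tfrac12\|u\|_\cH^2\le c_1+c_1\|w\|_\infty^2-c_2\|u\|_\cH^2 .
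\end{equation}
Choose $R>0$ with $c_1-c_2R^2<m$. Then (G1) holds.

The paths $\Sol(v,u)-u$, for $v\in\cC$ and $u\in B_R$, are uniformly bounded and uniformly Lipschitz, and $B_R$ is compact in $\Omega$. Hence, the closure $\mathcal K$ of $\Sol(\cC\times B_R)$ is compact. Consequently, the nondecreasing function
\begin{equation}\label{eq:local-modulus}
\varpi(r):=\sup\big\{|\varphi(y')-\varphi(y)|:y\in\mathcal K,\ \|y'-y\|_\infty\le r\big\}
\end{equation}
tends to zero as $r\downarrow0$. By \eqref{eq:growth}, it grows at most quadratically. Weak convergence in $\cH$ implies uniform convergence, so (G2) follows from Lemma~\ref{lem:solution}~(b). Condition (G3) follows from Lemma~\ref{lem:solution}~(a) and (c). Thus, the game is fair.

By Lemma~\ref{lem:solution}~(b) and \eqref{eq:coercive}, conditions (E1) and (E2) hold with
\[
\rho(\omega)=\varpi\big(e^L\sqrt\eps\,\|\omega\|_\infty\big)+c_1\eps\|\omega\|_\infty^2 .
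\]
The expectation of this function tends to zero as $\eps\downarrow0$, by dominated convergence. This proves (i).

If $\varphi$ is uniformly continuous, take $\rho(\omega)=w_\varphi(e^L\sqrt\eps\,\|\omega\|_\infty)$ instead. It is integrable, because $w_\varphi$ grows at most linearly. The inequality in (E1) now holds for all $u\in\cH$, and together with (G1) it implies (E2). This proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:rough}}\label{sec:rough}

Since $H>\frac14$, we can choose $p\in(2,4)$ and $q\in(1,2)$ with
\[
\frac1p<H,\qquad\frac1q<H+\frac12,\qquad\frac1p+\frac1q>1 .
\]
Let $\mathscr R$ be the Polish space of geometric $p$-rough paths over $\R^d$, with the inhomogeneous $p$-variation metric $d_p$ and the trivial rough path $\mathbf 0$. Let $\mathscr V$ be the closure of the smooth paths starting at the origin in the $q$-variation norm $\|\cdot\|_{\mathscr V}$. We denote by $T_u$ the translation of a rough path by $u\in\mathscr V$, and by $\Delta_r$ the dilation by $r>0$. The following facts from rough path theory will be used.

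\begin{enumerate}[label=(R\arabic*)]
\item The space $\cH$ embeds compactly into $\mathscr V$. Indeed, it embeds continuously into the paths of finite $q'$-variation for some $q'<q$ by \cite{FV06}, and compactness follows by interpolation with the uniform norm.
\item There is a Borel set $\Omega_0$ of full measure on which the lifts of the dyadic piecewise linear approximations converge in $\mathscr R$. The limit $\mathbf X$ satisfies $\E[d_p(\mathbf X,\mathbf 0)]<\infty$. For all $\omega\in\Omega_0$ and $h\in\cH$, we have $\omega+h\in\Omega_0$ and $\mathbf X(\omega+h)=T_h\mathbf X(\omega)$. See \cite{CoutinQian} and \cite[Chapter~15]{FV10}.
\item The solution map of $dy=dA+\sigma(y)(dx+du)$, $y(0)=x_0$, extends from smooth drivers to a non-anticipative map $\Gamma\colon\mathscr R\times\mathscr V\times\mathscr V\to C([0,1];\R^d)$ that is Lipschitz on bounded sets. It satisfies $\Gamma(T_u\mathbf x,0,A)=\Gamma(\mathbf x,u,A)$, and $\Gamma(\mathbf 0,u,A)$ is the Young solution. This is the local Lipschitz continuity of the Young pairing and of the It\^o--Lyons map, see \cite[Section~9.4 and Chapters~10 and~12]{FV10}.
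\end{enumerate}

For $v\in\cC$, $\mathbf x\in\mathscr R$, and $u\in\mathscr V$, consider the system
\[
y=\Gamma(\mathbf x,u,A),\qquad A=\int_0^\cdot\mu(s,y,v(s))\,ds .
\]
Let $\mathscr L$ be the set of paths starting at the origin with Lipschitz constant at most $\sup|\mu|$. As $q>1$, it is compact in $\mathscr V$. For $A,A'\in\mathscr L$ and $(\mathbf x,u)$, $(\mathbf x',u')$ in a bounded set, (R3) gives
\[
\|\Gamma(\mathbf x,u,A)-\Gamma(\mathbf x',u',A')\|_t\le c\,\Big(d_p(\mathbf x,\mathbf x')+\|u-u'\|_{\mathscr V}+\int_0^t|\dot A-\dot A'|\,ds\Big).
\]
Picard iteration for $\dot A$ in $L^1$ therefore produces a unique solution $y=:\T(v,\mathbf x,u)$. It is Borel in its arguments, as in Lemma~\ref{lem:solution}. By Gronwall's lemma, on bounded sets,
\begin{equation}\label{eq:rough-stability}
\|\T(v,\mathbf x,u)-\T(v',\mathbf x',u')\|_\infty\le c'\big(d_p(\mathbf x,\mathbf x')+\|u-u'\|_{\mathscr V}+\Leb(v\ne v')\big).
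\end{equation}
The solution of \eqref{eq:rde} is defined as $\T(a,\Delta_{\sqrt\eps}\mathbf X,0)$.

Let $\eps\le1$, $M:=\sup|\varphi|$, and $R>2\sqrt M$. Set
\[
\Phi(v,u):=\varphi(\T(v,\mathbf 0,u)),\qquad F(v,\omega):=\varphi\big(\T(v,\Delta_{\sqrt\eps}\mathbf X(\omega),0)\big)\quad\text{for }\omega\in\Omega_0,
\]
and $F:=0$ off $\Omega_0$. Since $M-R^2/2<-M\le m$, condition (G1) holds, and (E2) holds for every $\rho\ge0$.

The paths $\T(v,\mathbf 0,u)$ with $u\in B_R$ lie in the set $\mathcal K:=\Gamma(\{\mathbf 0\}\times B_R\times\mathscr L)$, which is compact by (R1) and (R3). Define $\varpi$ by \eqref{eq:local-modulus} with this set. Then (G2) and (G3) follow from (R1) and \eqref{eq:rough-stability}.

Finally, let $\Xi:=d_p(\mathbf X,\mathbf 0)$ on $\Omega_0$. We have $d_p(\Delta_{\sqrt\eps}\mathbf X,\mathbf 0)\le\sqrt\eps\,\Xi$. By (R2) and (R3), for $\omega\in\Omega_0$ and $u\in\cH$,
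\[
F(v,\omega+u/\sqrt\eps)=\varphi\big(\T(v,\Delta_{\sqrt\eps}\mathbf X(\omega),u)\big).
\]
Let $c'$ be the constant in \eqref{eq:rough-stability} for the bounded set $\{d_p(\cdot,\mathbf 0)\le1\}\times B_R$. Then (E1) holds with
\[
\rho:=\varpi\big(c'\sqrt\eps\,\Xi\big)+2M\,\1_{\{\sqrt\eps\,\Xi>1\}}\quad\text{on }\Omega_0,\qquad\rho:=2M\quad\text{off }\Omega_0 .
\]
By bounded convergence, $\E[\rho]\to0$ as $\eps\downarrow0$. If $\varphi$ is Lipschitz, then Markov's inequality gives $\E[\rho]\le(c'\operatorname{Lip}(\varphi)+2M)\,\E[\Xi]\sqrt\eps$. All assertions now follow from Theorem~\ref{thm:abstract}. \qed

\end{document}
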